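# Fluctuation-Dominated Phase Ordering of Sliding Particles: Exact Results

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations indicate that hard-core particles sliding on a fluctuating surface become ordered while retaining macroscopic fluctuations. The analytical support for this picture has come from depth models, which contain no particles. We prove ordering for the particles themselves, at any finite ratio of particle and surface rates, on linear surfaces with dynamical exponent $z>5/2$. In a suitably weak gravitational field, the particles fill the region below the median height and the order parameter has a broad distribution. For $5/2<z<3$ the correlation function has a cusp with exponent $\alpha=(z-1)/2$, and the domain size exponent is $\theta=2-\alpha$, without any assumption of independent intervals. For Edwards-Wilkinson (EW) and Kardar-Parisi-Zhang (KPZ) surfaces in the adiabatic limit, we find the full scaling function in closed form. For $z>3$ we also prove long-range order and a broad order parameter distribution in any fixed field. This includes the Golubovic-Bruinsma-Das Sarma-Tamborenea (GBDT) surface, on which the ordering had been regarded as conventional.

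## I. INTRODUCTION

When a conserved mixture separates into two phases, the steady state usually contains a few sharp interfaces, and the order parameter settles at a definite value. Das, Barma and Majumdar (DBM) [1,2] found that particles sliding on a stochastically evolving surface behave differently. They form macroscopic clusters, but these clusters never stop rearranging. This state is called fluctuation-dominated phase ordering (FDPO).

The steady state measure of the sliding particle (SP) model is unknown, and the evidence for its ordering has been numerical. Here we derive the ordering from the dynamical rules in several regimes.

Section II defines the model. Section III determines its macroscopic steady state in a weak field, and Section IV works out the properties of that state. Section V treats fields of fixed strength, and Section VI states what remains open.

### A. Characteristics of FDPO

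Consider $L/2$ particles on a ring of $L$ sites, with occupations $n_x=0,1$ and spins $\sigma_x=2n_x-1$. The order parameter and the correlation function are

$$Q=\frac1L\Big|\sum_x e^{2\pi i x/L}n_x\Big|,\qquad C(r)=\frac1L\sum_x\langle\sigma_x\sigma_{x+r}\rangle , \tag{1}$$

where the brackets denote a steady state average. A disordered state has $Q\to0$, and a single block of particles has $Q\to1/\pi$. DBM identified three features of FDPO and took the first as its definition.

**(a)** The distribution of $Q$ stays broad as $L\to\infty$.

**(b)** Domain sizes follow a power law $l^{-\theta}$.

**(c)** $C(r)$ tends to a function of $y=r/L$ which falls from a nonzero intercept $m_c^2$ as $y^\alpha$, with $\alpha<1$. The Porod law would give $\alpha=1$.

### B. Earlier Work

The analytical results of Ref. [2] concern coarse-grained depth (CD) models, in which a spin records whether the surface lies below a reference level. For linear surfaces with $z<3$, DBM obtained $\alpha=(z-1)/2$. They also derived $\alpha+\theta=2$ within the independent interval approximation.

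Later studies of dynamics [3] and of Fourier modes [4] again treated the particles numerically; see Ref. [5] for a review. Chatterjee and Barma [3] suggested that a CD model should be close to the adiabatic limit of the SP model. FDPO has been obtained analytically in an equilibrium Ising chain with long-range couplings [6].

The closest analytical work on the particles is by Prakash, Barma and Ramola [7]. They derived the hydrodynamics of a coupled particle-surface model with biases of order $1/L$, and found that FDPO disappears in that scaling. Hydrodynamic limits are also known for zero-range particles in a static Sinai-type environment [8].

### C. Summary of Results

Let $R$ be the ratio of particle and surface rates, $\beta$ the field strength, and $\chi=(z-1)/2$ the roughness exponent of a linear surface. The statements below hold for every steady state.

**(i)** Let $z>5/2$, fix any $R>0$, and take $\beta=bL^{-\chi}$ with $b^2=o(\ln L)$. If $b\to0$, there is no order. If $b\to\infty$, however slowly, the particles occupy the region below the median height, apart from a vanishing fraction of sites.

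**(ii)** In this limiting state $m_c=1$, and the distribution of $Q$ has support $[0,1/\pi]$. For $z<3$,

$$\alpha=\frac{z-1}{2},\qquad \theta=2-\alpha . \tag{2}$$

Thus (a), (b) and (c) all hold for the particles at finite $R$ when $5/2<z<3$.

**(iii)** For EW and KPZ surfaces, the limit $R\to\infty$ followed by $L\to\infty$ gives the scaling function in Eq. (22).

**(iv)** For $z>3$ and any fixed $R>0$ and $0<\beta\le\infty$, we have $m_c=1$, and every limiting distribution of $Q$ has support $[0,1/\pi]$.

We do not settle the EW and KPZ cases at finite $R$.

## II. THE SLIDING PARTICLE MODEL

### A. Surface Evolution

Write $\nabla f_x=f_{x+1}-f_x$, and let $\Delta$ be the lattice Laplacian. The linear surfaces of Ref. [2], placed on the ring, obey

$$dh_x=-\big[(-\Delta)^{z/2}h\big]_x\,dt+dw_x , \tag{3}$$

where the $w_x$ are independent Brownian motions. Heights are measured from their spatial mean. The EW and GBDT surfaces have $z=2$ and $z=4$.

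The Fourier modes are independent Ornstein-Uhlenbeck processes, with rates $\omega_q=|2\sin(q/2)|^z$ and variances $1/(2\omega_q)$. Kolmogorov's criterion, Gaussian concentration and the support theorem for Gaussian measures [9] then give the following standard facts.

**(S1)** For $z>1$, the profile $L^{-\chi}h_{\lfloor Ly\rfloor}$ converges in law, in the uniform norm, to

$$H(y)=\sum_{j\ge1}(2\pi j)^{-z/2}\,(\xi_j\cos2\pi jy+\xi_j'\sin2\pi jy), \tag{4}$$

with independent standard Gaussian coefficients. For $\gamma<\min(\chi,1)$, the $\gamma$-Hölder constant $M$ of the scaled profile has Gaussian tails, uniformly in $L$.

**(S2)** For $z>3$, the scaled slope $L^{1-\chi}\nabla h_{\lfloor Ly\rfloor}(L^zt)$ converges in law, uniformly on bounded time intervals, to a continuous Gaussian field $H'(y,t)$. This field is Hölder in $y$ with any exponent below $\min(\chi-1,1)$, and its Hölder constant has Gaussian tails.

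**(S3)** With positive probability, $H$ lies in any given uniform neighborhood of any continuous function with zero spatial mean. The same holds for $H'$ on $0\le t\le1$.

### B. Particle Dynamics

A particle at $x$ hops to an empty neighbor $x'$ at the rate

$$R\Big[1-\tanh\frac{\beta(h_{x'}-h_x)}{2}\Big]. \tag{5}$$

The particles do not affect the surface. On a surface with unit steps this is the rule of Ref. [2], with downhill and uphill rates in the ratio $p_2/q_2=e^\beta$. The value $\beta=\infty$ is the strong-field limit.

### C. The Median-Level Profile

Two given distinct points almost surely have different values of $H$. By Fubini's theorem, all level sets of $H$ therefore have zero length. Since $H$ is continuous, it has a unique median $\mu$. Define

$$s(y)=\mathrm{sgn}[\mu-H(y)],\qquad {\cal C}(y)=\langle s(0)s(y)\rangle . \tag{6}$$

The level $\mu$ is a nonlinear functional of the whole surface, so the Gaussian arcsine formula used for CD models does not apply to ${\cal C}$.

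## III. ORDERING AT FINITE RATES IN A WEAK FIELD

We now prove (i). The local slopes change as fast as the particles hop, so the particles cannot be assumed to be in equilibrium. Moreover, for $z<3$ the bias on a bond is rough and much larger than $1/L$. We use an entropy balance to control short distances and a Lyapunov function to control long distances.

Since $\chi>3/4$, we can choose

$$\tfrac34<\gamma<\min(\chi,1),\qquad \tfrac23<\lambda<2-\tfrac1\gamma,\qquad \ell=\lceil L^\lambda\rceil,\qquad \epsilon=(\ell/L)^\gamma . \tag{7}$$

The potential $v_x=\beta h_x$ satisfies $|v_x|\le bM$ and $|v_x-v_{x'}|\le bM(|x-x'|/L)^\gamma$. Also $\beta\le L^{-\gamma}$ for large $L$.

In this section, $\lesssim$ and $O(\cdot)$ hide a factor $ce^{cbM}$ with $c$ independent of $L$. By (S1) and $b^2=o(\ln L)$, every moment of this factor is $L^{o(1)}$. For any $\delta>0$, the probability that it exceeds $L^\delta$ thus decays faster than any power of $L$. All quantities below have moments at most polynomial in $L$, so the factor costs only $L^{o(1)}$ in averages.

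### A. Entropy Balance

This step is the entropy production argument of Guo, Papanicolaou and Varadhan [10]. Condition on the whole history of the surface. Let $P(n)$ be the resulting distribution of the particles at a given time, and let $E$ denote its average. Because the surface is autonomous, $P$ obeys the master equation with the rates (5).

Let $n^x$ be the configuration $n$ with sites $x$ and $x+1$ exchanged, and put

$$\tau_x=\tanh(\nabla v_x/2),\qquad D_x=\sum_n\Big(\sqrt{P(n)}-\sqrt{P(n^x)}\Big)^2,\qquad D=\sum_xD_x .$$

Using $\ln(p/q)\ge2(1-\sqrt{q/p})$ and the Schwarz inequality, the entropy $S=-\sum P\ln P$ obeys

$$\begin{aligned}\dot S&=R\sum_{x,n}\big[1-\tau_x(n_x-n_{x+1})\big]P(n)\ln\frac{P(n)}{P(n^x)}\\ &\ge R\sum_x\big(D_x-2|\tau_x|D_x^{1/2}\big)\ \ge\ R\sum_x\big(\tfrac12D_x-2\tau_x^2\big).\end{aligned}$$

The entropy is bounded, so $\dot S$ averages to zero in a steady state. Hence

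$$\langle D\rangle\le4\sum_x\langle\tau_x^2\rangle\le L^{1-2\gamma+o(1)} . \tag{8}$$

We shall use this bound as follows. Let $T$ exchange two sites, and define $D_T$ like $D_x$. Call $\Phi$ *odd* under $T$ if $\Phi(Tn)=-\Phi(n)$ and $|\Phi|\le1$. Then, for any function $F$,

$$|E[F\Phi]|\le E[F^2]^{1/2}D_T^{1/2}+\tfrac12\max_n|F(Tn)-F(n)| . \tag{9}$$

To see this, put $P'(n)=P(Tn)$ and write $P=\sqrt P(\sqrt P-\sqrt{P'})+\sqrt{PP'}$. Apply the Schwarz inequality to the first part, and symmetrize the second under $T$.

The exchange of $y$ and $y+2$ is a product of three adjacent exchanges. For it, the triangle inequality gives $D_T^{1/2}\le2D_y^{1/2}+D_{y+1}^{1/2}$.

### B. The Coarse-Grained Current

The expected instantaneous current across bond $x$ is

$$j_x=-R(\nabla n_x+\tau_xa_x),\qquad a_x=(n_x-n_{x+1})^2 .$$

Take a probability kernel $k$ of range $\ell$, with $|\nabla^ik|\le c\,\ell^{-1-i}$ for $i=0,1,2$. Put $m=k*n$ and $V=k*v$, so that $|\nabla m|\lesssim1/\ell$ and $|\nabla V|\lesssim\epsilon/\ell$. Then $k*j=-R(Y+W)$, where

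$$Y=\nabla m+m(1-m)\nabla V,\qquad W=k*(\tau a)-m(1-m)\nabla V . \tag{10}$$

Here $Y$ is the hydrodynamic part of the current. We show that the error $W$ is essentially a sum of odd functions with small coefficients.

Fix $x$ and abbreviate $k_{x-y}$ to $k_y$. Moving the second site of each pair one step at a time gives the exact identity

$$m_x(1-m_x)=\sum_{y<y'}k_yk_{y'}(n_y-n_{y'})^2=\sum_y\tilde k_y\,a_y+\sum_i\Phi_i , \tag{11}$$

where

$$\tilde k_y=k_y\sum_{y'>y}k_{y'},\qquad \Phi_i=\sum_{y<i<y'}k_yk_{y'}\big[(n_y-n_{i+1})^2-(n_y-n_i)^2\big].$$

The function $\Phi_i$ is odd under the exchange of $i$ and $i+1$. Since $\tau_y=\nabla v_y/2+O(L^{-3\gamma})$, we have

$$W_x=\sum_yc_ya_y-\nabla V_x\sum_i\Phi_i+O(L^{-3\gamma}),\qquad c_y=\tfrac12k_y\nabla v_y-\tilde k_y\nabla V_x .$$

The partial sums $A_y=\sum_{y'\le y}c_{y'}$ are $O(\epsilon/\ell)$. This is immediate for the second part of $c_y$. For the first part it follows from

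$$\sum_{y'\le y}k_{y'}\nabla v_{y'}=k_y(v_{y+1}-v_x)-\sum_{y'\le y}(k_{y'}-k_{y'-1})(v_{y'}-v_x).$$

The complete sum is $\sum_yc_y=\frac12\nabla V_x\sum_yk_y^2=O(\ell^{-2})$. Summation by parts therefore yields

$$W_x=-\sum_yA_y(a_{y+1}-a_y)-\nabla V_x\sum_i\Phi_i+O(\ell^{-2}). \tag{12}$$

The difference $a_{y+1}-a_y$ is odd under the exchange of $y$ and $y+2$. Both sums in Eq. (12) thus run over $O(\ell)$ odd functions located near $x$, with coefficients $O(\epsilon/\ell)$ that depend only on the surface.

### C. A Lyapunov Function

Define

$$u(m,V)=\frac{me^V}{1-m+me^V},\qquad \Psi(m,V)=\int_0^mu(m',V)\,dm',\qquad G=\sum_x\Psi(m_x,V_x).$$

The function $u$ is constant along a Fermi profile. Unlike the chemical potential, it is smooth at $m=0$ and $m=1$. Its derivatives are $O(1)$, and

$$\partial_mu\ge e^{-|V|},\qquad \partial_Vu=m(1-m)\,\partial_mu .$$

Put $u_x=u(m_x,V_x)$ and $U_x=\nabla u_x$. Taylor's formula gives

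$$U_x=(\partial_mu)\,Y_x+O(\ell^{-2}). \tag{13}$$

We now estimate the expected rate of change of $G$, writing $\|U\|^2=\sum_xE[U_x^2]$.

*1. Particle moves.* A hop changes $m$ by $O(\ell^{-2})$ at $O(\ell)$ sites, and the total hop rate is at most $2RL$. Expanding $G$ to second order and summing by parts, we find

$$\dot G_{\rm p}=-R\sum_xU_x(Y_x+W_x)+O(L\ell^{-3}). \tag{14}$$

Each exchange occurring in Eq. (12) alters $m_x$ by $O(\ell^{-2})$ and $\nabla m_x$ by $O(\ell^{-3})$. As $\nabla m$ and $\nabla V$ are $O(1/\ell)$, it alters $U_x$ by $O(\ell^{-3})$. Apply Eq. (9) with $F=U_x$ to each term of Eq. (12), and use the Schwarz inequality in $x$. The result is

$$\Big|\sum_xE[U_xW_x]\Big|\lesssim\|U\|\big(\epsilon D^{1/2}+L^{1/2}\ell^{-2}\big)+L\ell^{-3}. \tag{15}$$

*2. Surface moves.* The noise in $V_x$ has variance at most $c\beta^2/\ell$ per unit time. With $\Gamma=\nabla(-\Delta)^{z/2-1}V$, Itô's formula gives

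$$\dot G_{\rm s}=-\sum_x\Gamma_x\,\nabla[\partial_V\Psi(m_x,V_x)]+O(L\beta^2/\ell). \tag{16}$$

By Eq. (13), the gradient in this sum is $O(|U_x|+\epsilon/\ell+\ell^{-2})$. The mode variances and Parseval's identity give

$$\langle\Gamma_x^2\rangle=\frac{\beta^2}{2L}\sum_{q\ne0}|2\sin(q/2)|^{z-2}\,|\hat k(q)|^2\le\frac{c\beta^2}{\ell}.$$

*3. Balance.* In a steady state $\langle\dot G_{\rm p}+\dot G_{\rm s}\rangle=0$. By Eq. (13), the term $U_xY_x$ in Eq. (14) supplies the negative contribution $-R\sum_xU_x^2/\partial_mu$. All terms linear in $U$ can be absorbed into half of it by completing the square. The remaining cross term in Eq. (16) has size $L\epsilon\beta\ell^{-3/2}\le L(\epsilon^2\beta^2+\ell^{-3})$. Using Eq. (8), we obtain

$$\Big\langle\sum_xU_x^2\Big\rangle\le L^{1+o(1)}\big(\epsilon^2L^{-2\gamma}+\ell^{-3}+L^{-2\gamma}\ell^{-1}\big). \tag{17}$$

The three terms in parentheses are powers of $L$ with exponents $2\gamma(\lambda-2)$, $-3\lambda$ and $-2\gamma-\lambda$. By Eq. (7), each exponent is less than $-2$. The right side is therefore at most $L^{-1-\delta}$ for some $\delta>0$, and

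$$\big\langle\max_x|u_x-u_0|\big\rangle\le\Big\langle L\sum_xU_x^2\Big\rangle^{1/2}\le L^{-\delta/2}.$$

### D. The Steady State

Invert $u$, and replace $V$ by $v$ at a cost $O(\epsilon)$. It follows that $m_x$ is uniformly close, in probability, to a Fermi profile $1/(1+e^{v_x-\nu_0})$, where $e^{\nu_0}=u_0/(1-u_0)$.

Fermi profiles are ordered in $\nu_0$, so the summed absolute difference between two of them equals the difference of their masses. Since $\sum_xm_x=L/2$, we may replace $\nu_0$ by the value $\nu$ that gives mass $L/2$. Finally, the sums of $m$ and $n$ over an arc $I$ differ by at most $c\ell$. Hence

$$\max_I\frac1L\bigg|\sum_{x\in I}\Big(n_x-\frac1{1+e^{\beta h_x-\nu}}\Big)\bigg|\to0\quad\text{in probability}. \tag{18}$$

If $b\to0$, the profile tends to $1/2$, and $Q\to0$.

If $b\to\infty$, then by (S1) the profile tends to the indicator of $\{H<\mu\}$. Thus $\sigma_{\lfloor Ly\rfloor}$ converges weakly to $s(y)$. Both take the values $\pm1$, so $\int|\sigma-s|=1-\int\sigma s\to0$. This proves (i). It also shows that $C(r)-{\cal C}(r/L)\to0$ uniformly in $r$, and that $Q$ converges in law to its value for $s$.

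## IV. PROPERTIES OF THE ORDERED STATE

### A. Order Parameter Distribution

Since $s=\pm1$ and translations are continuous in $L^1$, we have ${\cal C}(y)\to1$ as $y\to0$. Hence $m_c=1$.

Suppose that the particles occupy two arcs of length $1/4$ whose centers are a distance $d$ apart. Then

$$Q=\frac{\sqrt2}{\pi}\cos\pi d , \tag{19}$$

which sweeps out $[0,1/\pi]$ as $d$ runs over $[1/4,1/2]$.

Choose a continuous function which is negative inside these arcs and positive outside them, and subtract its mean. By (S3), $H$ is arbitrarily close to this function with positive probability. The set $\{H<\mu\}$ is then arbitrarily close to the two arcs. Every value in Eq. (19) is therefore in the support of $Q$. No larger value can occur, since a single block maximizes $Q$.

### B. Cusp and Domain Size Exponents

Let $1<z<3$. A domain is a component of $\{H\ne\mu\}$, so $\theta$ refers here to the macroscopic profile. Let $\Pi(y)$ be the probability that $[0,y]$ contains a zero of $H-\mu$. We show that, as $y\to0$,

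$$c\,y^\chi\le\tfrac12[1-{\cal C}(y)]\le\Pi(y)\le y^{\chi-o(1)} . \tag{20}$$

The middle inequality is immediate. The other two use the following decomposition. For any smooth $\phi$ with zero mean, we can write $H=\xi\phi+H^\perp$. Here $\xi$ is Gaussian and independent of $H^\perp$, and its variance is proportional to $1/\sum_j|j|^z|\hat\phi_j|^2$.

*1. Upper bound.* We use Berman's method of local nondeterminism [11]. Take $\phi$ to be a rescaled bump with zero mean, equal to $1$ at $x$ and vanishing beyond a distance $d$ from $x$. Then $\xi$ has variance at least $cd^{2\chi}$. Given the heights at points at least $d$ away, $H(x)$ therefore has a density bounded by a constant times $d^{-\chi}$.

Let $Z(w)$ be the largest length occupied by the surface in any height window of width $2w$. For each integer $p\ge1$,

$$\langle Z(w)^{p+1}\rangle\le\int dx_0\cdots dx_p\ {\rm Prob}\big[\,|H(x_i)-H(x_0)|\le2w\text{ for all }i\,\big]\le c_pw^p .$$

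In the last step we condition on the points successively, and use the integrability of $d^{-\chi}$. Since $p$ is arbitrary, $\langle Z(w)\rangle\le w^{1-o(1)}$. This bound covers all windows at once, including the one centered on $\mu$.

If $[x,x+y]$ contains a zero of $H-\mu$, then $|H(x)-\mu|\le My^\gamma$, for any $\gamma<\chi$. Averaging over $x$ and using the Gaussian tail of $M$ gives $\Pi(y)\le y^{\chi-o(1)}$.

*2. Lower bound.* Now take $\phi$ with $\max\phi-\min\phi=1$. Let it equal its maximum on $[0,1/8]$, and its minimum on a set of length greater than $1/2$. Fix $H^\perp$ and put $K=\max|H^\perp|$. For $y<1/8$, the increment $\delta H=H(y)-H(0)$ does not depend on $\xi$, and $|\delta H|\le2K$.

Consider $F(\xi)=H(0)-\mu$. This function has Lipschitz constant at most $1$. More than half of the surface lies within $K$ of $\xi\min\phi$, so the median does too. Hence $|F(\xi)-\xi|\le2K$.

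The spins $s(0)$ and $s(y)$ differ when $F$ lies between $0$ and $-\delta H$. This happens on a set of $\xi$ of length at least $|\delta H|$, contained in $[-4K,4K]$.

The increment $\delta H$ is Gaussian, with standard deviation at least $cy^\chi$. For a large enough constant $K_0$, the event $\{|\delta H|\ge cy^\chi,\ K\le K_0\}$ thus has probability bounded below, uniformly in $y$. Integrating over $\xi$ gives the lower bound in Eq. (20). Hence $\alpha=\chi$.

*3. Domain sizes.* Let $N(y)$ be the mean number of domains longer than $y$. By translation invariance,

$$\Pi(y)=\Big\langle\sum_{\rm domains}\min(l,y)\Big\rangle=\int_0^yN(y')\,dy' .$$

Since $N$ is nonincreasing, for any $y'>y$ we have

$$\frac{\Pi(y')-\Pi(y)}{y'}\le N(y)\le\frac{\Pi(y)}{y}.$$

Take $y'=y^{1-\delta}$ with $\delta$ arbitrarily small. Equation (20) then gives $N(y)=y^{\chi-1+o(1)}$. A size distribution $l^{-\theta}$ corresponds to $N(y)\sim y^{1-\theta}$, so $\theta=2-\chi$. This completes the proof of (ii).

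The value $2-\chi$ is familiar for returns of a fractional Brownian profile to a fixed level [12]. The argument above establishes it at the random level selected by particle conservation.

### C. Correlation Function for EW and KPZ Surfaces

*1. The adiabatic limit.* Consider the single-step EW and KPZ surfaces of Ref. [2], with fixed $0<\beta<\infty$. Both have the uniform steady state, so the scaled profile $H(y)-H(0)$ is a Brownian bridge $B(y)$.

As $R\to\infty$ at fixed $L$, the particles acquire the canonical weight $\exp(-\beta\sum_x n_xh_x)$. Their entropy is at most $L\ln2$, so their mean energy exceeds its minimum by at most $L\ln2/\beta$. This excess is the sum, over wrongly occupied or wrongly empty sites, of the distance to the median height. Heights are of order $\sqrt L$, so the fraction of such sites vanishes as $L\to\infty$. The limit is again Eq. (6).

*2. Eliminating the median.* Write ${\cal C}(y)=1-4p(y)$, where $p(y)={\rm Prob}[H(0)<\mu<H(y)]$. Then

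$$p(y)={\rm Prob}[H(0)<\mu,\ H(0)<H(y)]-{\rm Prob}[H(y)<\mu,\ H(0)<H(y)].$$

Apply the reflection $x\to y-x$ to the second term. Note also that $H(0)<\mu$ means $T_-<1/2$, where $T_-$ is the total length on which $B$ is negative. Therefore

$$p(y)=\big\langle{\rm sgn}B(y)\ {\bf 1}\{T_-<1/2\}\big\rangle .$$

We need two classical facts about the bridge [13].

First, let the excursion straddling $y$ occupy $(g,1-g')$, with length $l=1-g-g'$. The pair $(g,g')$ has density

$$(2\pi)^{-1}(gg')^{-1/2}\,l^{-3/2},\qquad 0<g<y,\quad 0<g'<1-y .$$

Given this pair, the sign of the excursion and the two outer pieces are independent. The sign is unbiased, and the outer pieces are bridges.

Second, the fraction of its length on which a bridge is negative is uniform on $[0,1]$.

Let $X$ be the sum of independent uniform variables on $[0,g]$ and $[0,g']$. Then $T_-=X$ for a positive excursion, and $T_-=X+l$ for a negative one. Consequently $p=\langle\kappa\rangle/2$, where $\kappa(g,g')={\rm Prob}[\frac12-l<X<\frac12]$. The trapezoidal density of $X$ gives

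$$\kappa=\begin{cases}1,& l\ge1/2,\\ l/g,& g\ge1/2,\\ l/g',& g'\ge1/2,\\ l/g-(1-2g)^2/(4gg'),&\text{otherwise.}\end{cases}$$

*3. Integration.* Within the triangle $g+g'<1$, the region of integration is $\{g<y\}$ with $\{g'>1-y\}$ removed. The integrand is symmetric in $g$ and $g'$, so

$$1-{\cal C}(y)=2\int_0^y[I(g)-I(1-g)]\,dg,\qquad I(g)=\frac1{2\pi\sqrt g}\int_0^{1-g}\frac{\kappa\,dg'}{\sqrt{g'}\;l^{3/2}} . \tag{21}$$

For $g\ge1/2$ we find $I(g)=\frac12g^{-3/2}$.

For $g<1/2$, split the $g'$ integral at $1/2-g$ and $1/2$. Each outer part equals $2\sqrt{1-2g}/(1-g)$. The middle part equals

$$\frac2g\arcsin\frac g{1-g}-\frac{2(1-2g)^{3/2}}{(1-g)^2}.$$

Adding the three parts,

$$I(g)=\frac1\pi\bigg[g^{-3/2}\arcsin\frac g{1-g}+\frac{\sqrt{1-2g}}{\sqrt g\,(1-g)^2}\bigg].$$

In Eq. (21), integrate the arcsine term by parts and change the variable to $\sqrt{g/(1-2g)}$. For $0<y\le1/2$ this yields

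$$\boxed{\;{\cal C}(y)=\frac2{\sqrt{1-y}}-1-\frac2\pi\bigg[5\arcsin\sqrt{\frac y{1-y}}+\frac{\sqrt{y(1-2y)}}{1-y}-\frac2{\sqrt y}\arcsin\frac y{1-y}\bigg]\;} \tag{22}$$

with ${\cal C}(1-y)={\cal C}(y)$. This proves (iii). In particular,

$${\cal C}(y)=1-\frac8\pi\sqrt y+O(y),\qquad {\cal C}(1/2)=4\sqrt2-6 .$$

The CD model based on the mean height [2,3] has instead the correlation function $(2/\pi)\arcsin[1-6y(1-y)]$, with cusp amplitude $4\sqrt3/\pi$. It therefore shares the exponent of the adiabatic SP model, but has a different scaling function.

## V. ORDERING IN A FIELD OF FIXED STRENGTH

We turn to (iv), with $z>3$ and fixed $R>0$ and $0<\beta\le\infty$. Slopes in this section are scaled as in (S2).

A bond whose slope exceeds $\delta$ in magnitude is climbed at a rate at most $2R\exp(-\beta\delta L^{\chi-1})$. With probability tending to one, no such climb occurs anywhere during a time $L^z$. The particles are thus confined by the hills, and a different argument is needed.

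### A. Sorting on Monotone Stretches

Call a bond *inverted* if it has a particle at its upper end and a hole at its lower end. Let $p_L(\delta)$ be the steady state probability that some bond with slope of magnitude above $3\delta$ is inverted. We claim that $p_L(\delta)\to0$ for every $\delta>0$.

Choose a time $T$ with $L^2\ll T\ll L^z$. Mark the bonds whose slope exceeds $2\delta$ in magnitude at time zero. Let $t_*$ be the first time at which a marked bond is climbed or some slope has changed by $\delta$. By (S2) and the estimate above, ${\rm Prob}[t_*<T]\to0$. Before $t_*$, every bond with slope above $3\delta$ in magnitude is marked.

Suppose there are marked bonds of both signs. Before $t_*$, the net number of particles carried to the right is nonnegative across bonds of one sign and nonpositive across those of the other. By conservation, the numbers for any two bonds differ by at most $L/2$. Each marked bond is therefore crossed at most $L/2$ times.

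An inverted bond is crossed at rate at least $R$. The expected time before $t_*$ during which some marked bond is inverted is thus at most $L^2/R$. By stationarity,

$$p_L(\delta)\le\frac{L^2}{RT}+{\rm Prob}[t_*<T]+{\rm Prob}[\text{one sign has no marked bond}]. \tag{23}$$

The field $H'$ almost surely takes both signs. The right side therefore vanishes as $L\to\infty$ and then $\delta\to0$. Since $p_L(\delta)$ is nonincreasing in $\delta$, the claim follows.

Thus an arc on which $H'$ has no zero contains at most one domain wall, with all its particles below all its holes.

### B. Order Parameter Distribution

Fix $y_0\in[1/4,1/2]$ and a small $\eta>0$. Take two continuous slope profiles with zero mean. The first is positive on $(0,\eta)$, and the second is positive on $(0,\eta)\cup(y_0,3/4)$. Each is negative outside the closure of its positive set. Interpolate linearly between them over $0\le t\le1$.

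By (S3), $H'$ follows this path to any prescribed accuracy with positive probability. On that event, the slope stays positive at $\eta/2$ and negative at $y_0-\eta$ and $3/4+\eta$. Up to errors of order $\eta$, the particles then behave as follows.

1. At $t=0$, sorting places them in $(1/2,1)$.
2. A particle can enter the arc $(\eta/2,\,y_0-\eta)$ only by climbing, so this arc stays empty.
3. A particle can leave the arc $(3/4+\eta,\,1+\eta/2)$ only by climbing, so this arc stays full.
4. The remaining mass $1/4$ lies in $(y_0,3/4)$. At $t=1$, sorting places it in $(y_0,\,y_0+1/4)$.

The final value of $Q$ is given by Eq. (19) with $d=3/4-y_0$, up to an error of order $\eta$. Every open subinterval of $[0,1/\pi]$ therefore has probability bounded away from zero as $L\to\infty$.

### C. Correlation Function

Cut the ring into $\lfloor1/y\rfloor$ equal cells, and let $J$ of them contain a zero of $H'$. The other cells form at most $J$ arcs, each with at most one wall.

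For $r\le yL$, the spins $\sigma_x$ and $\sigma_{x+r}$ can differ only if the segment between them meets one of these $J$ cells or one of these walls. Such $x$ make up a fraction at most $4Jy$ of the ring.

A cell can contain a zero only if the value of $|H'|$ at its end point is at most the oscillation of $H'$ over the cell. Since $H'$ has a bounded one-point density, (S2) bounds this probability by $cy^\zeta$. Here $\zeta$ is any exponent below $\min(\chi-1,1)$. Hence $\langle J\rangle\le cy^{\zeta-1}$, and

$$\limsup_{L\to\infty}\ \max_{r\le yL}\,[1-C(r)]\le c\,y^\zeta,\qquad \zeta<\min\Big(\frac{z-3}2,\,1\Big). \tag{24}$$

Thus $m_c=1$, which completes the proof of (iv).

For $z>5$ the derivative of $H'$ has finite variance. Rice's formula then gives a finite mean number of zeros, so Eq. (24) holds with $\zeta=1$.

Conversely, step 1 of Section V B gives a positive probability of finding both a full arc and an empty arc of macroscopic length. For small $r/L$, each of $r$ disjoint chains $x,x+r,x+2r,\dots$ joining these arcs contains a change of sign. Hence $1-C(r)\ge c'r/L$ for some $c'>0$.

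For $z>5$, then, $1-C$ is bounded above and below by multiples of $y$, as in the Porod law. For the GBDT surface the bounds confine $\alpha$ to $[1/2,1]$. This is consistent with the value $\alpha\simeq1$ measured in Ref. [2] on a discrete surface of that class.

## VI. CONCLUSION

We have derived fluctuation-dominated order from local, conserved particle dynamics at a finite ratio of particle and surface rates. For $5/2<z<3$ in a weak field, the particles show all three characteristics of FDPO. The exponent $(z-1)/2$, which DBM found for a depth model, holds for the particles, and $\alpha+\theta=2$ holds without approximation. For slowly moving EW and KPZ surfaces, the entire correlation function is given by Eq. (22).

For $z>3$ the order persists in any fixed field. On the linear GBDT surface the order parameter has a broad distribution, so the state is fluctuation dominated by the definition of Ref. [2]. DBM also asked whether a cusp must accompany such a distribution. The SP model with $z>5$ shows that it need not.

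Two problems remain. The threshold $z=5/2$ comes from the competing conditions on $\ell$ in Eq. (7). A comparison of the diffusion time $L^2$ with the surface time $L^z$ suggests that Eq. (18) extends to all $z>2$, but we have not proved this. Ordering on EW and KPZ surfaces at finite $R$ is also still unproved, and the measured KPZ exponent $\alpha\simeq0.25$ remains unexplained.
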